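\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newcommand{\Sec}{\mathfrak S}

\begin{document}

\title[Monotone triangles with two blocks]{An asymptotic MacMahon formula for monotone triangles: bottom rows with two blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monotone triangles whose bottom row is one block of consecutive integers are counted by the alternating sign matrix numbers. We consider bottom rows made of two blocks, of lengths $a$ and $b$, separated by a gap of length $m$. This is the square ice analogue of the boxed plane partition, and it is a refined enumeration of alternating sign matrices with respect to $m$ rows. We determine in closed form the growth constant of these numbers when $a,m,b$ tend to infinity proportionally and $m$ exceeds an explicit threshold, which is always below $0.21(a+b)$. The proof combines a sharp upper bound for complex $m$ with the fact that the numbers are polynomials in $m$.
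\end{abstract}

\maketitle

\section{Introduction}

A \emph{monotone triangle} consists of $n$ strictly increasing rows of integers, of lengths $1,2,\ldots,n$, such that each entry lies weakly between its two neighbours in the row below. We write $\alpha(n;k_1,\ldots,k_n)$ for the number of those with bottom row $(k_1,\ldots,k_n)$. The bottom row $(1,\ldots,n)$ gives the number of $n\times n$ alternating sign matrices, which by Zeilberger \cite{Z} and Kuperberg \cite{K1} is
$$A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}=\Big(\frac{3\sqrt3}{4}\Big)^{n^2+o(n^2)}.$$

Deleting $m$ entries from this bottom row amounts to prescribing $m$ rows of the matrix. Fischer \cite{F2} identified the resulting numbers as coefficients of the polynomial $\alpha$ from \cite{F1}, derived a formula for $m=2$ (the first one is due to Karklinsky and Romik \cite{KR}), and asked for formulas when more rows are prescribed. Here we let $m$ be proportional to the size of the matrix. Put
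$$T(a,m,b)=\alpha(a+b;\,1,\ldots,a,\ a+m+1,\ldots,a+m+b),$$
and, throughout the paper, $n=a+b$ and $M=a+m+b$. In the notation of \cite{F2} this number is $A(M;a+1,\ldots,a+m;-)$. The corresponding boundary condition for lozenge tilings is the hexagon, counted by MacMahon's product formula. The numbers $T(a,m,b)$ do not factor in this way: for instance, $T(2,m,1)=m^2+6m+7$.

The variational principle of Lammers and Tassy \cite{LT} describes growth constants for square ice, but does not evaluate them. For the square, Aggarwal \cite{Ag} established the arctic curve and Bufetov and Obukhov \cite{BO} found the limit shape. Li \cite{Li} and Liao \cite{Lia} obtained exact formulas and edge asymptotics for one frozen corner. Colomo and Pronko \cite{CP2} computed the free energy of an L-shaped domain for free-fermion weights. As far as we know, the growth constant of $\alpha$ itself has been evaluated only for essentially two bottom rows, $(1,2,\ldots,n)$ and $(2,4,\ldots,2n)$, where there are product formulas \cite{Z,K2}.

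For real $a,m,b>0$ there are unique positive $\rho,\varphi,\psi,\chi$ with $\varphi+\psi<\pi/3$, $\chi<\pi/6$ and
\begin{equation}\label{par}
\begin{gathered}
a=\rho\sin\varphi,\qquad b=\rho\sin\psi,\qquad M=\rho\cos\chi,\\
\cos(\varphi-\psi)=2\cos(\varphi+\psi)\cos2\chi .
\end{gathered}
\end{equation}
The inequality $\varphi+\psi<2\chi$ holds exactly when $m$ exceeds a number $m_*(a,b)\le\frac{\sqrt2-1}{2}(a+b)$. Both facts are checked in Section~\ref{saddle}. Set
$$(\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4)=\big(-\psi,\ \varphi,\ \tfrac\pi2-\chi,\ \tfrac\pi2+\chi\big),\qquad (r_1,r_2,r_3,r_4)=(-b,a,M,M),$$
so that $r_j=\rho\sin\vartheta_j$, and
$$h_j=e^{2i\vartheta_j},\qquad p=h_1+h_2+h_3+h_4,\qquad \Lambda_j=1+\frac{3|h_j-p|^2}{1-|p|^2}.$$

\begin{theo}\label{main}
Let $a,b>0$ and $m>m_*(a,b)$. For all integer sequences with $(a_N,m_N,b_N)/N\to(a,m,b)$ we have $N^{-2}\log T(a_N,m_N,b_N)\to F(a,m,b)$, where
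$$F=\frac{n^2}{2}\log\frac{3\sqrt3}{4}+\sum_{j=1}^4\frac{r_j^2}{2}\log\frac{3\sqrt3}{4\Lambda_j}+\sum_{1\le j<k\le4}r_jr_k\log\Big|\tan\frac{3(\vartheta_j-\vartheta_k)}{2}\Big| .$$
\end{theo}

For the analogue of the regular hexagon, $a=m=b=1$, we have $\sin^2\varphi=\sin^2\psi=(10-\sqrt{46})/36$ and $F\approx1.64$. The theorem also gives a large deviation rate. Exactly $A_mT(a,m,b)$ alternating sign matrices of order $M$ vanish on both the top left $m\times a$ and the top right $m\times b$ rectangle. After scaling by $N$, this event has probability
$$\exp\Big(-N^2\Big((M^2-m^2)\log\tfrac{3\sqrt3}{4}-F(a,m,b)\Big)+o(N^2)\Big).$$
We do not prove the formula for $m\le m_*$; see Section~\ref{remarks}.

In Section~\ref{integral} we write $T$ as a $b$-fold contour integral, of the kind used by Colomo and Pronko \cite{CP1} for the emptiness formation probability. Sections~\ref{schur}--\ref{upper} bound it from above, for complex $m$, on a contour with the S-property of Stahl and Gonchar--Rakhmanov \cite{GR}. Section~\ref{value} evaluates the bound. The integrand oscillates, and we know it too roughly for a direct lower bound such as that of \cite{GKL}. In Section~\ref{complete} we observe that the upper bound is attained at $m=\infty$, and we carry this equality to finite $m$ by the maximum principle. The letter $C$ denotes constants that do not depend on the size of the triangle.

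\section{From monotone triangles with two blocks to a contour integral}\label{integral}

Let $\omega=e^{2\pi i/3}$. A monotone triangle encodes a six-vertex configuration: $n$ paths enter a grid with $n$ rows and $M$ columns from below in the columns $k_i$, move up and left without sharing an edge, and leave at the left end of each row. Give a vertex with row parameter $z$ and column parameter $y$ the weight
$$\mathbf a=\frac{z-\omega y}{1-\omega}\qquad\text{or}\qquad \mathbf b=\frac{z-\omega^2y}{1-\omega^2}$$
if it has zero or four occupied edges, or if a single path goes straight through it, respectively. A turn from up to left has weight $z$, and a turn from left to up has weight $y$. All weights are $1$ at $z=y=1$.

Take $y=1$ in all columns and put $x(z)=\mathbf b/\mathbf a=-\omega(z-\omega^2)/(z-\omega)$ and $x_i=x(z_i)$. By the coordinate Bethe ansatz (see \cite[Appendix A]{CDP}), the partition function divided by $\prod_iz_i\mathbf a(z_i)^{M-1}$ is
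\begin{equation}\label{bethe}
R_k(x)=\sum_{\pi\in\mathcal S_n}\pi\Big(\prod_ix_i^{k_i-1}\prod_{i<j}\frac{1+x_ix_j-x_i}{x_j-x_i}\Big).
\end{equation}
In particular $\alpha(n;k)=R_k(1,\ldots,1)$, which is a form of the operator formula of \cite{F1}. The last fraction in \eqref{bethe} equals $-\omega^2(z_j-\omega^2z_i)/(z_j-z_i)$.

Let $S_n$ be the Schur function of shape $(n-1,n-1,\ldots,1,1,0,0)$ in $2n$ variables, and write $[c]^n$ for $n$ copies of $c$. The theorem of Stroganov \cite{St} and Okada \cite{O} gives
\begin{equation}\label{okada}
R_{(1,\ldots,n)}(x)=3^{-\binom n2}S_n(z_1,\ldots,z_n,[1]^n)\prod_i\Big(\frac{1-\omega}{z_i-\omega}\Big)^{n-1}.
\end{equation}
If $\Delta$ denotes the Vandermonde product, no exponent in $D=\Delta S_n$ is congruent to $2$ modulo $3$. So, in each variable,
\begin{equation}\label{three}
D(z)+\omega D(\omega z)+\omega^2D(\omega^2z)=0 .
\end{equation}
Hence $S_n$ vanishes if three variables are $v,\omega v,\omega^2v$. Comparing degrees in $v$ and setting $v=0$ gives the known recursion
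\begin{equation}\label{wheel}
S_n(v,\omega v,Y)=S_{n-1}(Y)\prod_{y\in Y}(y-\omega^2v).
\end{equation}

We write $\doteq$ for equality up to a constant of modulus $1$ that does not depend on $m$, and we put $q(\xi)=\prod_{i<j}(\xi_i^2+\xi_i\xi_j+\xi_j^2)$.

\begin{lem}\label{int}
With $\xi_1,\ldots,\xi_b$ running over a small circle around $1$,
\begin{multline}\label{I}
T(a,m,b)\doteq\frac{3^{-\binom a2-\binom b2-b(a-b)/2}}{b!\,(2\pi i)^b}\\
\times\oint\frac{\Delta(\xi)^2}{q(\xi)}\,S_b(\xi,[1]^b)\,\Sigma(\xi)\prod_{i=1}^b\frac{x(\xi_i)^m\,d\xi_i}{(\xi_i-\omega)^b(\xi_i-1)^n}.
\end{multline}
Here $\Sigma$ may be taken to be either of
$$\Sigma_1=S_n(\xi,[\omega]^{2a+b}),\qquad \Sigma_2=S_a(\eta,[1]^a)\prod_i\frac{(\xi_i-\omega^2)^{2a+b}}{\sqrt3\,\xi_i},$$
where $\eta_1,\ldots,\eta_a$ are the roots of the quotient in the division of $(z-1)^n$ by $\prod_i(z-\xi_i)$.
\end{lem}

\begin{proof}
Group the terms of \eqref{bethe} by the set $I$ of variables in the second block:
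$$R_k(x)\doteq\sum_{|I|=b}R_{(1,\ldots,a)}(x_{I^c})\,R_{(1,\ldots,b)}(x_I)\prod_{i\in I}x_i^{a+m}\prod_{i\in I,\,j\notin I}\frac{z_i-\omega^2z_j}{z_i-z_j}.$$
For a symmetric function $\Phi$ that is analytic near the $z_j$,
$$\sum_I\frac{\Phi(z_I)}{\prod_{i\in I,j\notin I}(z_i-z_j)}\doteq\frac1{b!\,(2\pi i)^b}\oint\frac{\Delta(\xi)^2\Phi(\xi)}{\prod_{i,j}(\xi_i-z_j)}\,d\xi .$$
Insert \eqref{okada}, and write each product over $I^c$ as the full product divided by the product over $I$. Note that $\prod_{i,j}(\xi_i-\omega^{\pm1}\xi_j)\doteq3^{b/2}q(\xi)\prod_i\xi_i$.

It remains to express $S_a(z_{I^c},[1]^a)$ through $\xi=z_I$. One way is to recover $z_{I^c}$ from the quotient of $\prod_j(z-z_j)$ by $\prod_i(z-\xi_i)$. Another is to apply \eqref{wheel} $b$ times, which with $X=(z_1,\ldots,z_n,[1]^a)$ gives
$$S_a(z_{I^c},[1]^a)\doteq S_n(X,\xi/\omega)\prod_i\frac{\sqrt3\,\xi_i}{\prod_{y\in X}(y-\omega\xi_i)}.$$
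Setting all $z_j=1$ yields \eqref{I} with $\Sigma_2$ and $\Sigma_1$, respectively.
\end{proof}

The right-hand side of \eqref{I} is a polynomial in $m$ of degree at most $ab$. This defines $T(a,m,b)$ for complex $m$, with the principal branch of $x^m$.

\section{How large is $S_n$ at complex arguments?}\label{schur}

We write $t=z^{3/2}$, using a continuous branch on the sector in question, and put $g(z_i,z_j)=(t_i-t_j)/(z_i-z_j)$.

\begin{lem}\label{GN}
If $z_1,\ldots,z_{2n}\neq0$ lie in a closed sector of opening $2\pi/3$, then
$$|S_n(z)|\le(Cn)^n\prod_i|z_i|^{-1/4}\prod_{i<j}|g(z_i,z_j)|.$$
At $z=[1]^{2n}$ the two sides agree up to a factor $e^{O(n\log n)}$.
\end{lem}

\begin{proof}
Rotate the sector to $|\arg z|\le\pi/3$. Let $\lambda=(2n-1,\ldots,1,0)$ and $\mu=\lambda-(\frac13,0,\ldots,\frac13,0)$. Then $S_n=G\prod_{i<j}g(z_i,z_j)$ with $G(t)=\det(t_i^{\mu_j})/\det(t_i^{\lambda_j})$. The formula of Gelfand and Naimark \cite{GN} for spherical functions states, for arbitrary $\mu$, that
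\begin{equation}\label{sph}
G(t)=\frac{\Delta(\mu)}{\Delta(\lambda)}\int_{U(2n)}\prod_jd_j\big(U\operatorname{diag}(t)U^*\big)^{\mu_j-\lambda_j}\,dU ,
\end{equation}
where $d_j$ is the ratio of the $j$th and $(j-1)$st leading principal minors. For our $\mu$ the prefactor is $e^{O(n)}$, because its factors $1\pm\frac1{3k}$ come in pairs apart from one for each $k$. This proves the second assertion.

Let $X$ have positive definite Hermitian part $X_0$. Then $d_j(X)=v^*Xv$ for some $v=(v_1,\ldots,v_{j-1},1,0,\ldots,0)$, while $d_j(X_0)$ is the minimum of $v^*X_0v$ over all such $v$. So $\Re d_j(X)\ge d_j(X_0)>0$. Hence \eqref{sph} continues analytically to $\Re t_i>0$, and $|G(t)|\le G(\Re t)$ because $\mu_j\le\lambda_j$.

For positive $t$ the integral in \eqref{sph} is symmetric and log-convex in $\mu$, and equals $1$ at $\lambda$. The vector $\mu+(\frac16,\ldots,\frac16)$ is a convex combination of two permutations of $\lambda$, so $G(t)\le C^n\prod t_i^{-1/6}$. Thus $\Phi=G\prod z_i^{1/4}$ satisfies $|\Phi|\le(Cn)^{n/3}$ when all $|\arg z_i|\le(1-\frac1n)\frac\pi3$.

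When all $|\arg z_i|\le\pi/2$ we have $|\Phi|\le C^{n^2}$. Indeed, order the variables by decreasing modulus. Then $|S_n|$ is at most $C^{n^2}$ times the modulus of its leading monomial, and $|g(z_i,z_j)|\ge|z_i|^{1/2}/C$ for $i<j$. Now substitute $|z_j|e^{is\arg z_j}$ for $z_j$, and apply the three lines theorem in $1-\frac1n\le\Re s\le\frac32$ at $s=1$.
\end{proof}

\section{The saddle point measure}\label{saddle}

From now on $a,m,b$ are real. Put $\sigma=\varphi+\psi$ and $\delta=\varphi-\psi$.

Fix $a,b$ and let $\rho$ increase from the value where $\sigma=\pi/3$; at that value \eqref{par} gives $M=n$. With $v=\tan\varphi\tan\psi\le\frac13$ we find
$$\cos2\chi=\frac{1+v}{2(1-v)},\qquad \frac{d(M^2)}{d(\rho^2)}=\frac{3-v\tan^2\sigma}4\ge\frac12 .$$
So \eqref{par} has a unique solution, which is analytic in $M$. Since $\chi$ increases and $\sigma$ decreases, there is a unique threshold $m_*$ where $2\chi=\sigma$. There $c=\cos\sigma$ satisfies $2c^2=\cos\delta\le1$ and
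$$\frac{M^2}{n^2}=\frac{1+c}{2(1-c)(1+2c^2)}.$$
As $(1-c)(1+2c^2)$ is decreasing, $M/n\le(1+\sqrt2)/2$ at the threshold, as claimed in the introduction.

Assume now that $a>b$ and $m>m_*$, so that $0<\delta<\sigma<2\chi<\pi/3$. We have $p=2e^{i\delta}\cos\sigma-2\cos2\chi$. Write $\arg p=\gamma+\delta/2$. Then
\begin{equation}\label{ineq}
|p|<1,\qquad 3\delta/2<\gamma<\pi/2,\qquad n<\sqrt3\rho/2 .
\end{equation}
With $c=\cos\sigma>\frac12$ and $c<\cos\delta<2c^2$, these follow from
\begin{gather*}
|p|^2=4c^2-(4c^2-1)\frac{\cos^2\delta}{c^2},\qquad \Re(pe^{-i\delta/2})=2(c-\cos2\chi)\cos\frac\delta2,\\
\Im(pe^{-2i\delta})=2\sin\delta\,\frac{\cos^2\delta-c^2}{c},\qquad \frac{n^2}{\rho^2}=(1-c)(1+\cos\delta).
\end{gather*}
The last equation of \eqref{par} says that $\sum_{j<k}h_jh_k=0$. Therefore the $h_j$ are the four solutions of $W(h)=1$, where $W$ is the Blaschke product
$$W(h)=-e^{-2i\delta}h^3\,\frac{h-p}{1-\bar ph}.$$
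Its only nonzero critical point in the unit disc lies between $0$ and $p$. The critical value $w_0$ has argument $4\gamma\in(0,2\pi)$. So $h_j$, $\vartheta_j$ and $r_j$ extend continuously to functions of $w\in(0,1]$ with
$$W(h_j(w))=w,\qquad h_j(w)=e^{2i\vartheta_j(w)},\qquad r_j(w)=\rho\sin\vartheta_j(w).$$

\begin{lem}\label{order}
On $(0,1]$ we have
$$\Re r_1<0<\Re r_2<\Re r_3,\qquad \Re r_4>\max(\Re r_2,\,-\Re r_1,\,n).$$
\end{lem}

\begin{proof}
On a radius $h=ye^{i\theta}$, with $p_\theta=pe^{-i\theta}$, the value $W$ is a positive multiple of
$$e^{4i\theta-2i\delta}\big(p_\theta(1+y^2)-(1+p_\theta^2)y\big).$$
The imaginary part is a palindromic quadratic in $y$. It either vanishes identically or has at most one zero in $(0,1]$. Hence each $\arg h_j(w)$ is monotone or constant.

For $\theta\in\frac\delta2+\frac\pi2\mathbb Z$ the imaginary part is $(1+y^2-2y\Re p_\theta)\Im p_\theta\ne0$. So each $h_j(w)$ stays in the quadrant, bounded by these radii, in which it starts:
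\begin{equation}\label{quad}
(j-2)\pi/4<\Re\vartheta_j(w)-\delta/4<(j-1)\pi/4 .
\end{equation}
As $w\to0$ it follows that $h_2\to p$, while $h_1,h_3,h_4$ tend to $0$ with arguments tending to $\frac\delta2-\frac\gamma3$ plus $0,\frac{2\pi}3,\frac{4\pi}3$, respectively. By monotonicity and \eqref{ineq}, $\Re\vartheta_1\in(-\frac\pi4,0)$ and $\Re\vartheta_4\in(\frac\pi2,\frac{2\pi}3)$. With $s_j=\sin\Re\vartheta_j$ we obtain
$$s_1<0<s_2<s_3,\qquad s_4>\sqrt3/2>\max(s_2,-s_1).$$

On a circle $|h|=y<1$, the modulus $|W|$ increases strictly with the angular distance from $p$. So if $|h_j(w)|=|h_k(w)|<1$ with $j\ne k$, the two points are mirror images in the line through $0$ and $p$. This reflection takes $W$ to $e^{8i\gamma}\overline W$, which forces $\gamma=\pi/4$, and then \eqref{quad} forces $\{j,k\}=\{1,3\}$. For small $w$, $|h_2|$ is the largest modulus. Also $|h_1|>|h_4|$ there, since the limiting angular distance from $p$ is less than $2\pi/3$ for $h_1$ and greater for $h_4$. Hence $|h_2|\ge|h_3|,|h_4|$ and $|h_1|\ge|h_4|$ throughout. The lemma now follows from $\Re r_j=\frac\rho2s_j(|h_j|^{1/2}+|h_j|^{-1/2})$ and \eqref{ineq}.
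\end{proof}

Let $\Sec=\{0<\arg z<2\pi/3\}$, and put
$$w=z^3,\qquad t=z^{3/2},\qquad \tau=\log\frac{t-1}{t+1}.$$
When $w$ goes once around the unit circle, $\vartheta_j$ moves to $\vartheta_{j+1}$, where $\vartheta_5=\vartheta_1+\pi$. The curves $h_1,h_3,h_4$ cut the disc into three parts, and the nonzero critical point lies in the part that contains the curve $h_2$. So, continued from $(0,1)$ into $\Sec$, the functions $r_3,r_4$ are single-valued. The functions $r_1,r_2$ become the two branches of one function, with simple branch points at $z_0=w_0^{1/3}$ and $1/\bar z_0$.

Join these two points by an arc $L\subset\Sec$. Let $f,\tilde f$ be the branches on $\Sec\setminus L$ that equal $r_1,r_2$ on $(0,1)$. On the segment $(0,\omega)$ they equal $r_3,r_2$. Across the next two sectors $f$ turns into $r_4$ and then into $-r_1$, while $d\tau$ changes sign after each sector. Thus $f\,d\tau$ is single-valued on the $z$-sphere minus $L$. It is regular at $0$ and $\infty$, and has simple poles at $1,\omega,\omega^2$ with residues $-b,-M,M$. Likewise $\tilde f\,d\tau$ extends to an odd differential on the $t$-sphere minus $\pm L^{3/2}$, with residues $\pm a$ at $t=\pm1$.

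The differentials $f\,d\tau$ and $-\tilde f\,d\tau$ have the same jump on $L$. By the Plemelj formula this jump defines a complex measure $\nu$ on $L$, of total mass $b$, such that
\begin{equation}\label{res}
\begin{aligned}
f\,d\tau&=d\Big(\int\log(z-z')\,d\nu(z')+M\log x(z)-b\log(z-1)\Big),\\
-\tilde f\,d\tau&=d\Big(\int\log\frac{t-t'}{t+t'}\,d\nu(z')-a\tau\Big).
\end{aligned}
\end{equation}
Let $\kappa(t,t')=\log|(t-t')/(t+t')|$. If $\nu$ is real, the real parts of the two primitives are
\begin{align*}
P(z)&=\int\log|z-z'|\,d\nu+\Re(M\log x(z))-b\log|z-1|,\\
Q(t)&=\int\kappa(t,t')\,d\nu-a\,\kappa(t,1).
\end{align*}

\begin{lem}\label{contour}
The arc $L$ can be chosen so that $\nu$ is real and $P+Q$ equals a constant $\ell$ on $L$. It extends to a curve $\Gamma_1\subset\Sec$ from $0$ to $\infty$, straight near its ends, with $P+Q<\ell$ on $\Gamma_1\setminus L$. For $0\le y\le\infty$ and $t=y^{3/2}$,
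\begin{equation}\label{close}
P(\omega^2y)+\max\big(|Q(t)|,\,n|\kappa(t,1)|\big)<\ell,\qquad P(\omega^2y)+P(y)<2\ell .
\end{equation}
All this remains true for complex $M$ near the given real value.
\end{lem}

\begin{proof}
Consider $\Psi=\Re\int_{z_0}^z(f-\tilde f)\,d\tau$, defined up to sign, on $\Sec\cap\{|z|<1\}$. On each of the three sides of this region $d\tau$ is real and $\Re(f-\tilde f)\ne0$. For the two segments this is Lemma~\ref{order}. On the circular arc it holds because the two angles $\vartheta$ are distinct and lie in $(-\frac\pi2,\frac\pi2)$. So $\Psi$ has at most one zero on each closed side, and $|\Psi|\to\infty$ at $1$ and $\omega$.

Three zero curves of $\Psi$ leave $z_0$, and by the maximum principle zero curves cannot enclose a region. Therefore the zero set consists of exactly three arcs, one ending in the interior of each side. Let $L$ be the arc that ends on the unit circle, together with its image under $z\mapsto1/\bar z$. The jump in \eqref{res} is imaginary along $L$, so $\nu$ is real, and $P+Q-\ell=\Psi$ for a constant $\ell$. This function tends to $+\infty$ at $z=1$, so it is negative on the component adjacent to $0$. In particular $P(0)<\ell$, since $Q(0)=0$. Continue $L$ to $0$ inside that component, and symmetrically to $\infty$.

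For $0<y<1$, with $d\tau<0$ along the path of integration,
\begin{gather*}
P(\omega^2y)=P(0)+\int_0^y\Re r_4\,d\tau,\qquad P(y)=P(0)+\int_0^y\Re r_1\,d\tau,\\
Q(t)=-\int_0^y\Re r_2\,d\tau,\qquad \kappa(t,1)=\int_0^yd\tau .
\end{gather*}
So \eqref{close} follows from Lemma~\ref{order}, and for $y>1$ by symmetry. At $y=1$ both left-hand sides tend to $-\infty$.

For complex $M$, continue $\rho,\varphi,\psi,\chi$ analytically and replace $\bar p$ by $2e^{-i\delta}\cos\sigma-2\cos2\chi$. The differentials and their two branch points then vary analytically. The integral of $(f-\tilde f)\,d\tau$ between the branch points stays equal to $\pm2\pi ib$. Hence both lie on the same level of $\Psi$, and the level arc $L$ joining them persists. Let $\Gamma_1$ leave its ends in the direction of steepest descent. The strict inequalities persist by compactness, and near $y=1$ because $\Re M>n$.
\end{proof}

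We define
\begin{equation}\label{E}
\E(M)=c_0+\frac12\Big(b\ell+\int V\,d\nu\Big),
\end{equation}
where
\begin{align*}
V(z)&=\Re(M\log x(z))-b\log|z-1|-a\,\kappa(t,1),\\
c_0&=(2a^2+2ab+b^2)\log\tfrac32-\tfrac{an}2\log3 .
\end{align*}
Thus $\E-c_0=\frac12\iint(\log|z-z'|+\kappa(t,t'))\,d\nu\,d\nu+\int V\,d\nu$. By \eqref{res}, $\ell$ and $\int V\,d\nu$ are real parts of integrals that depend analytically on $M$. So $\E$ is harmonic.

\section{An upper bound for complex $M$}\label{upper}

Let $a>b$ be positive integers, $M_*=n+m_*$, and $T_N(M)=T(Na,N(M-n),Nb)$.

\begin{lem}\label{ub}
There is a connected open neighbourhood $\Omega$ of $(M_*,\infty]$ in the Riemann sphere such that $\E$ is harmonic on $\Omega\setminus\{\infty\}$ and, locally uniformly there,
$$\log|T_N(M)|\le N^2\E(M)+o(N^2).$$
Moreover, the function $u_N=N^{-2}\log|T_N|-\E$ is subharmonic on all of $\Omega$, and $u_N(\infty)\to0$.
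\end{lem}

The proof occupies this section. We apply \eqref{I} with $a,b,M$ multiplied by $N$, and we first take $M$ near a point of $(M_*,\infty)$ and $\Sigma=\Sigma_1$.

\subsection*{Moving the contour}
Let $\Gamma_2$ be the ray $\omega^2\mathbb R_{>0}$. We move the variables one at a time to $\Gamma_1\cup\Gamma_2$. While doing so we keep $\Gamma_2$ turned slightly towards the positive axis, so that the poles $\omega^{\pm1}\xi_j$ coming from unmoved variables are not met. The integrand is $O(\xi_i^{-2})$ at infinity.

We do cross simple poles $\xi_i=\omega^{\pm1}\xi_j$ with $\xi_j$ already moved. Call the two variables in such a residue a \emph{pair} $(v,\omega v)$, and the other variables \emph{single}. Apply \eqref{wheel} to both Schur functions. This removes the pair from them, and its factors combine with those of $\Delta^2/q$ to the polynomial $(\xi-v)(\xi-\omega v)$ for each other variable $\xi$. So a pair causes no further poles. What remains of it is a bounded constant times
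$$v\left(\frac{x(v)^Mx(\omega v)^M}{(v-1)^b(\omega v-1)^b}\right)^N,$$
which is analytic in $-2\pi/3<\arg v<0$. We move $v$ to $\Gamma_2$. In this way the integral becomes a sum of at most $N^{CN}$ integrals, over single variables on $\Gamma_1$ or $\Gamma_2$ and over pairs with $v\in\Gamma_2$.

Each integrand is at most $C^{N^2}\prod(1+|\xi|)^{-2}$, with the product taken over the variables of integration. We may therefore discard the part where some $|\log|\xi||$ exceeds $N^3$.

\subsection*{Bounding the integrand}
The points $1,\omega$ and the curve $\Gamma_1$ lie in $\overline\Sec$. For a single $\xi\in\Gamma_2$ we use \eqref{three}, separately for the two Schur functions, to replace $\xi$ by $\omega\xi$ or $\omega^2\xi$. These lie on the sides of $\Sec$, where $t=\pm|\xi|^{3/2}$. Now Lemma~\ref{GN} applies to each of the at most $4^{Nb}$ terms.

To state the result, give each variable a label $e=(\xi,t,s)$, where $t$ and $s$ are the values of $z^{3/2}$ used in the first and second Schur function. On $\Gamma_1$ we have $t=s=\xi^{3/2}$, and on $\Gamma_2$ all four sign choices occur. A pair gets the labels $(v,t,t)$ and $(\omega v,-t,-t)$ with $t=|v|^{3/2}$. Put
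\begin{align*}
K(e,e')&=\log|\xi-\xi'|+\tfrac12\kappa(t,t')+\tfrac12\kappa(s,s'),\\
V(e)&=\Re(M\log x(\xi))-b\log|\xi-1|+\tfrac b2\kappa(t,1)-(a+\tfrac b2)\kappa(s,1).
\end{align*}
On $\Gamma_1$ this is the previous $V$, and for a pair all terms with $\kappa$ cancel. Using $t^2=s^2=\xi^3$, each term, including the prefactor in \eqref{I}, is at most
\begin{equation}\label{gas}
N^{CN}\exp\Big(N^2c_0+{\sum_{i<j}}'K(e_i,e_j)+N\sum_iV(e_i)\Big)\prod_{\text{single}}|\xi|^{-1/2}\prod_{\text{pairs}}|v| .
\end{equation}
The prime omits the term between the two members of a pair.

\subsection*{Concavity}
A real measure $\mu$ of mass zero and finite energy satisfies $\iint K\,d\mu\,d\mu\le0$. This is classical for the logarithmic kernel, and it follows for $\kappa$ by taking the odd part of the measure.

Smear each label uniformly over $(\xi e^{2\epsilon},te^{3\epsilon},se^{3\epsilon})$, $|\epsilon|=1/N$, with a common $\epsilon$ for the members of a pair. The interaction between two different singles or pairs is subharmonic in each $\epsilon$. Indeed, $t=-t'$ or $s=-s'$ matters only for two singles on $\Gamma_2$, and there the total coefficient of $\log|\xi-\xi'|$ is at least $1-\frac12-\frac12=0$. So smearing does not decrease the primed sum.

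Let $N\mu$ be the sum of the smeared labels. Its self-interaction terms are $\frac12\log|\xi|+O(\log N)$ for a single and $2\log|v|+O(\log N)$ for a pair. Since $\mu$ and $\nu$ both have mass $b$,
$$\tfrac12\iint K\,d\mu\,d\mu\le\iint K\,d\mu\,d\nu-\tfrac12\iint K\,d\nu\,d\nu .$$
The potential $\int K(e,\cdot)\,d\nu$ changes uniformly by $o(1)$ under smearing. Hence \eqref{gas} is at most
$$\exp\Big(N^2\E(M)+N\sum_i\big(U(e_i)-\ell\big)+o(N^2)\Big)\prod_{\text{single}}|\xi|^{-1}\prod_{\text{pairs}}|v|^{-1},$$
where
$$U(e)=\int K(e,\cdot)\,d\nu+V(e)=P(\xi)+\frac{Q(t)+Q(s)}2+\frac n2\big(\kappa(t,1)-\kappa(s,1)\big).$$
The functions $Q$ and $\kappa(\cdot,1)$ are odd. So Lemma~\ref{contour} shows that every single and every pair contributes at most $0$ to the sum. The remaining integrations cost a factor $N^{CN}$. This proves the upper bound near $(M_*,\infty)$.

\subsection*{Large complex $M$}
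Here we use $\Sigma_2$. Suppose $|\xi_i-1|\le\varepsilon$ with $\varepsilon$ small. The polynomial $\prod_j(1-(\eta_j-1)y)$ is the Taylor polynomial of degree $Na$ of $\prod_i(1-(\xi_i-1)y)^{-1}$. For $|y|\le1/(8\varepsilon)$ this product has modulus at least $(8/9)^{Nb}$, and the omitted tail is at most $2^{Nb}4^{-Na}$. Hence $|\eta_j-1|\le8\varepsilon$.

The first $Na$ power sums of $(\eta,\xi)$ and of $[1]^{Nn}$ agree, and $\log g$ is analytic near $(1,1)$. So Lemma~\ref{GN} gives
$$|S_{Na}(\eta,[1]^{Na})|\le N^{CN}(3/2)^{N^2(2a+b)^2/2}\prod_{i<j}|g(\xi_i,\xi_j)|\prod_i|g(\xi_i,1)|^{-N(2a+b)}.$$
Since $(\xi-\omega^2)/g(\xi,1)=(t+1)/(\xi-\omega)$, this leads to \eqref{gas} again, with $t=s$, now for all $\xi_i$ in a full neighbourhood of $1$.

Put $u=M\log x(z)$. The equation $W(h)=w$ reads $\prod_j(h-h_j)=(1-w)e^{2i\delta}(1-\bar ph)$. As $M\to\infty$ we have $\rho\sim2M/\sqrt3$ and $d\tau\to du/u$. The two roots $h$ near $1$ give the values $r=f,\tilde f$. They satisfy an equation that is analytic in $1/M$ and tends to
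\begin{equation}\label{lag}
(r-a)(r+b)=u\,(r-a+b).
\end{equation}
Thus $(f-\tilde f)\,d\tau$ tends to $\sqrt{u^2-2(a-b)u+n^2}\;du/u$, the differential known from Laguerre polynomials with large negative parameter \cite{KM}.

In this limit $\Psi$ is monotone and unbounded in both directions on each real half-axis. Its zero set therefore consists of two arcs joining the branch points, one on each side of $u=0$, and two curves going to infinity. The right arc is $L$. To the left of the other three curves $P+Q<\ell$, because $P+Q=\Re u+O(\log|u|)$ at infinity. So $L$ extends to a closed curve around $u=0$ on which $P+Q\le\ell$.

As in Lemma~\ref{contour}, this persists for all large complex $M$, together with \eqref{res}. It continues $\E$ harmonically to a punctured neighbourhood of $\infty$. The concavity argument, with singles on this closed curve only, gives the upper bound there.

\subsection*{The value at infinity}
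In the variables $u_i$, formula \eqref{I} takes the form
$$T_N(M)=\frac{M^{N^2ab}}{(Nb)!\,(2\pi i)^{Nb}}\oint\Delta(u)^2\,G_N(u/M)\prod_i\big(e^{u_i}u_i^{-n}\big)^N\,du_i,$$
with $G_N$ analytic near $0$. The leading coefficient is
$$\pm G_N(0)\,N^{N^2ab}\prod_{j<Nb}\frac{j!}{(Na+j)!}=\pm G_N(0)\,e^{N^2E_\infty+o(N^2)},$$
where $E_\infty=\frac12(a^2\log a+b^2\log b-n^2\log n+3ab)$. By the second assertion of Lemma~\ref{GN}, our bound for $G_N$ is attained at $0$ up to $e^{o(N^2)}$. Hence $\E(M)-ab\log|M|$ tends to $\lim N^{-2}\log|G_N(0)|$ plus the energy
\begin{equation}\label{lim}
\frac12\iint\log|u-u'|\,d\nu_\infty\,d\nu_\infty+\int(\Re u-n\log|u|)\,d\nu_\infty
\end{equation}
of the limiting measure $\nu_\infty$.

To compute it, put $y=f-a+b$. By \eqref{lag} and \eqref{res}, $u=(y-b)(y+a)/y$ and $\int(u-u')^{-1}d\nu_\infty=b/(y-b)$. Integrating,
$$\int\log|u-u'|\,d\nu_\infty(u')=n\log|y-b|-a\log|y|+ab\Re(1/y).$$
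The expansion at infinity gives $\int u\,d\nu_\infty=ab$, and the value $y=-a$ gives $\int\log|u|\,d\nu_\infty=n\log n-a\log a-b$. The two boundary values of $y$ on $L$ have product $-ab$. Adding the two resulting expressions shows that on $L$
$$2\int\log|u-u'|\,d\nu_\infty+\Re u-n\log|u|=b\log b-a\log a+a-b .$$
The factor $\Delta(u)^2$ means that the kernel in \eqref{lim} is to be counted twice, once from $\log|z-z'|$ and once from $\kappa$. The energy is then half the sum of $b$ times this constant and $\int(\Re u-n\log|u|)\,d\nu_\infty$, which equals $E_\infty$.

So $\E-ab\log|M|$ has a removable singularity at $\infty$, the function $u_N$ is subharmonic there, and $u_N(\infty)\to0$. This proves Lemma~\ref{ub}.

\section{A formula for $\E(M)$}\label{value}

Let $M>M_*$ be real. We show that $\E(M)=F(a,m,b)$.

Put $\zeta=te^{-3i\vartheta}$. Then $\zeta^2=W(h)/h^3$ is a M\"obius function of $h$, and $\rho\sin\vartheta\,d\tau$ is an odd rational differential in $\zeta$. Its only poles are at $\pm\zeta_j$, where $\zeta_j=e^{-3i\vartheta_j}$, with residues $\pm r_j$. Here $r_j$ again denotes the constant $r_j(1)$. The real part of a primitive is
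$$\Pi(\zeta)=\sum_jr_j\log\Big|\frac{\zeta-\zeta_j}{\zeta+\zeta_j}\Big| .$$
On the branch $\tilde f$ the point $t=0$ corresponds to $\zeta=0$, so $-Q=\Pi$ there. Comparing at $z_0$ shows that $P-\ell=\Pi$ on the branch $f$.

At $\zeta_j$ we have $d\log\zeta/d\log w=1/(2\Lambda_j)$. So near $\zeta_j$, $\Pi=r_j\log|w-1|+\Pi_j+o(1)$ with
$$\Pi_j=-r_j\log(4\Lambda_j)+\sum_{k\ne j}r_k\log\Big|\tan\frac{3(\vartheta_j-\vartheta_k)}2\Big| .$$
The points $z=1,\omega,\omega^2$ of the branch $f$ correspond to $\zeta_1,-\zeta_3,\zeta_4$, and the point $t=1$ of $\tilde f$ corresponds to $\zeta_2$. Comparing constant terms at these four points gives
\begin{gather*}
\int\log|z-1|\,d\nu=\ell+\Pi_1-b\log3,\qquad \int\kappa(t,1)\,d\nu=-\Pi_2-a\log4,\\
\int\log|x(z)|\,d\nu=\Pi_3+\Pi_4+3M\log3 .
\end{gather*}
When we substitute these in \eqref{E}, the constant $\ell$ cancels:
$$\E=c_0+\frac12\sum_jr_j\Pi_j+\frac{3M^2+b^2}2\log3+a^2\log2 .$$
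The terms other than $\frac12\sum r_j\Pi_j$ add up to $\frac12(n^2+\sum r_j^2)\log(3\sqrt3)-\frac12n^2\log4$. Hence $\E=F$.

\section{Completion of the proof of Theorem~\ref{main}}\label{complete}

By Lemma~\ref{ub} and the maximum principle near $\infty$, we have $\limsup u_N\le0$ locally uniformly on $\Omega$, while $u_N(\infty)\to0$. By compactness of subharmonic functions \cite[Theorem 4.1.9]{H}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u\le0$ with $u(\infty)\ge0$. As $\Omega$ is connected, $u=0$. Thus
\begin{equation}\label{L1}
u_N\to0\quad\text{in }L^1_{\rm loc}(\Omega).
\end{equation}
This does not yet exclude that $T$ is much smaller at the integers. To exclude it we bound the derivatives there. The proof uses a standard identity for transfer matrices at a root of unity.

\begin{lem}\label{der}
There is an absolute constant $C$ such that, for all integers $a,b\ge1$ and $m,j\ge0$,
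$$|\partial_m^jT(a,m,b)|\le C^{jn}\,T(a,m+3j,b).$$
\end{lem}

\begin{proof}
Let $B(y)$ be the transfer matrix of a column in the gap, with column parameter $y$. It is indexed by the sets of $b$ rows that carry a path. It is triangular, the matrices $B(y)$ commute by the Yang--Baxter equation, and the diagonal entry at $I$ is $\prod_{i\in I}\mathbf b(z_i,y)\prod_{i\notin I}\mathbf a(z_i,y)$.

For generic row parameters these entries are distinct, so the family is simultaneously diagonalizable. The diagonal entries of $B(y)B(\omega y)B(\omega^2y)$ do not depend on $I$, so this product is scalar. By continuity it is scalar when all $z_i=1$.

In that case divide $B(y)$ by its common diagonal entry. This gives commuting unipotent matrices $\hat B(y)$, with poles only at $\omega^{\pm1}$, such that $\hat B(0)=1$, $\hat B(1)=B(1)$ and $\hat B(y)^{-1}=\hat B(\omega y)\hat B(\omega^2y)$. Therefore
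$$\log\hat B(y)=\int_0^y\hat B(\omega v)\hat B(\omega^2v)\hat B'(v)\,dv$$
along any path that avoids the cube roots of unity. On compact sets away from $\omega^{\pm1}$, the entries of $\hat B$ and $\hat B'$ are bounded in modulus by $C^n$ times those of $B(1)$. Averaging over $|y-1|=\frac12$ gives $|\log B(1)|\le C^nB(1)^3$ entrywise. Finally, $T(a,m,b)=v_1^{\mathsf T}B(1)^mv_2$ with nonnegative vectors $v_1,v_2$, and each derivative in $m$ inserts a factor $\log B(1)$.
\end{proof}

Fix $M_0>M_*$, a small $\varepsilon>0$ and a large $D$. By \eqref{L1}, $T_N$ has $o(N^2)$ zeros $M_j$ in a fixed disc around $M_0$. The function $u_N-N^{-2}\sum_j\log|M-M_j|$ is harmonic in that disc and tends to $0$ in $L^1$, hence uniformly on a smaller disc.

Average over the circles $|M-k/N|=e^{-DN}$ for all integers $k$ with $M_0-\varepsilon\le k/N\le M_0$. The mean of $\log|M-M_j|$ over one circle is $\log\max(|k/N-M_j|,e^{-DN})$. Its average over $k$ is bounded below in terms of $\varepsilon$ and $D$ only. So on one of these circles there is a point $M$ with $u_N(M)\ge-o(1)$.

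Expand $T_N(M)$ in a Taylor series about the centre of that circle. Since $|T_N|\le C^{N^2}$ on the disc, Cauchy's estimate shows that the terms of order above $\varepsilon N$ contribute at most $1$ if $D$ is large. By Lemma~\ref{der} the other terms contribute at most $3\,T(Na,\lceil N(M_0-n+3\varepsilon)\rceil,Nb)$. Here we used that $T$ increases with $m$, as one sees by adding $1$ to all entries greater than $a$. Replace $M_0$ by $M_0-4\varepsilon$ and let $\varepsilon\to0$. Together with Lemma~\ref{ub} and Section~\ref{value}, this gives
$$N^{-2}\log T(Na,\lfloor Nm\rfloor,Nb)\to F(a,m,b)$$
for integers $a>b>0$ and real $m>m_*(a,b)$.

The number $T$ also increases with $a$ and $b$, since the old bottom row may serve as the next to last row. Both $T$ and $F$ are symmetric in $a$ and $b$, and $F$ is continuous and homogeneous of degree $2$ on the open cone $m>m_*$. Squeezing a point of this cone between nearby rational points with $a\ne b$ proves Theorem~\ref{main}.

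\section{Remarks}\label{remarks}

The function $F$ is defined and analytic for all $m>0$. As $m\to0$ its divergent terms cancel, and it tends to $n^2\log(3\sqrt3/4)$, the growth constant of $T(a,0,b)=A_n$. We therefore conjecture that Theorem~\ref{main} holds for all $m>0$. Our argument stops at $m_*$ because $\gamma=\pi/2$ there: the end points of $L$ reach the side of the sector in which Lemma~\ref{GN} is available.

The derivation of Lemma~\ref{int} applies to any number of blocks, with one family of integration variables for each gap, and the numbers are again polynomials in the gaps. What is missing for three or more blocks is an analogue of Lemma~\ref{contour}. It would also be interesting to obtain the arctic curve of the two-block triangles from the Blaschke product $W$.

\end{document}
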